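\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\di}{\partial}
\newcommand{\dib}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\no}[1]{\|{#1}\|}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Sharp necessary conditions for general estimates]{Sharp necessary conditions for general estimates in the $\dib$-Neumann problem in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

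\section{Introduction}
\label{s1}

Catlin's theory of the $\dib$-Neumann problem \cite{C83,C84,C87} links three things: the gain in the estimate, the contact of the boundary with complex varieties, and the existence of bounded weights with large Levi form. Weights give an estimate with the same gain. For the opposite direction, Khanh and Zampieri \cite{KZ12} started from an estimate whose gain $f$ grows faster than $\log$. They deduced a bound on the contact and, for forms of degree one, a lower bound for the Bergman metric and a family of weights. Each of their conclusions loses part of the gain. Some loss must occur, since Wang, Yuan and Zhang \cite{WYZ26} have found a smooth domain with compact Neumann operator and an analytic disc in the boundary. Here we find the exact loss. We show that, in every degree and with no lower restriction on the growth of $f$, the contact and the weights are governed by
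\begin{equation}
\label{tildef}
\tilde f(t):=\frac{f(t\log t)}{\sqrt{\log t}},
\end{equation}
and that no function of faster growth can take the place of $\tilde f$. For the Bergman metric we show that logarithmic gains are not lost at all.

Throughout, $\Om\subset\C^n$ is a bounded pseudoconvex domain with boundary of class $C^2$, $z_o=0$ is a boundary point, $r$ is a defining function near $z_o$, and $1\le q\le n-1$. We write $\delta(z)$ for the distance to $b\Om$ and $S_\delta=\{z\in\bar\Om:\delta(z)\le\delta\}$. The signs $\lesssim$, $\gtrsim$ stand for inequalities up to a positive constant.

\begin{Def}
Let $Z$ be a complex analytic variety of pure dimension $q$ through $z_o$, and let $F(\rho)>0$ be nondecreasing and tend to $0$ as $\rho\to0^+$. The type of $b\Om$ along $Z$ is $\le F$ if $|r(z)|\lesssim F(|z|)$ for $z\in Z\setminus\{z_o\}$ near $z_o$.
\end{Def}

Take $C^2$ coordinates $(a,\varrho)\in\R^{2n-1}\times\R$ near $z_o$ in which $\Om=\{\varrho<0\}$, and let $\xi$ be dual to $a$. A \emph{gain} is a nondecreasing function $f:[1,\infty)\to[1,\infty)$ with $f(t)\lesssim t^{1/2}$. The tangential Fourier multiplier with symbol $f((1+|\xi|^2)^{1/2})$ is denoted by $f(\Lambda)$; it acts on forms coefficient by coefficient. We put $Q(u)=\no{\dib u}^2+\no{\dib^*u}^2$.

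\begin{Def}
An $f$-estimate holds in degree $q$ at $z_o$ if, for some neighborhood $U$ of $z_o$,
\begin{equation}
\label{fest}
\no{f(\Lambda)u}^2\lesssim Q(u)+\no u^2
\end{equation}
for all $(0,q)$-forms $u\in\Dom\dib^*$ with coefficients in $C^1_c(\bar\Om\cap U)$.
\end{Def}

When $b\Om$ is smooth it suffices, by density, to test smooth forms. For a real $C^2$ function $\phi$, let $H_q\phi$ be the sum of the $q$ smallest eigenvalues of $\di\dib\phi$. This is also the least trace of $\di\dib\phi$ on a complex $q$-plane.

\begin{Def}
Property $(g\text-P_q)$ holds at $z_o$ if there are a neighborhood $U$ of $z_o$ and, for every small $\delta$, a weight $\phi^\delta\in C^2(\bar\Om\cap U)$ such that
$$
|\phi^\delta|\le1,\quad H_q\phi^\delta\ge0\ \text{ on }\bar\Om\cap U,\qquad
H_q\phi^\delta\gtrsim g(\delta^{-1})^2\ \text{ on }S_\delta\cap U.
$$
\end{Def}

Finally, $B_\Om(z,X)$ is the length of the $(1,0)$ vector $X$ in the Bergman metric. Our main result is the following.

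\begin{Thm}
\label{main}
Let $\Om\subset\C^n$ be a bounded pseudoconvex domain with $C^2$ boundary, and suppose that an $f$-estimate holds in degree $q$ at $z_o\in b\Om$. Let $\tilde f$ be given by \eqref{tildef}.
\begin{itemize}
\item[(i)] If the type of $b\Om$ along a $q$-dimensional variety is $\le F$, then $\tilde f\big(1/F(\rho)\big)\lesssim 1/\rho$ as $\rho\to0$.
\item[(ii)] If $q=1$, then for $z$ near $z_o$ and $\delta=\delta(z)$,
$$
B_\Om(z,X)\gtrsim f\Big(\frac1{\delta\,|\log\delta|^{\nu}}\Big)|X|,
$$
where $\nu$ depends only on $\Om$. In particular, $B_\Om(z,X)\gtrsim f(\delta^{-1})|X|$ whenever $f(t\log t)\lesssim f(t)$.
\item[(iii)] Property $(\tilde f\text-P_q)$ holds at $z_o$.
\end{itemize}
\end{Thm}

The main theorem of \cite{KZ12} assumes that $b\Om$ is $C^\infty$ and that $f/\log\to\infty$. It gives (i) with $f/\log$, (ii) with $(f/\log)(\delta^{-1+\eta})$, and (iii), for $q=1$ only, with $(f/\log^{3/2+\eta})(t^{1-\eta})$; here $\eta>0$ is arbitrary. For the two standard gains the rates compare as follows.
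$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{f=\log^\alpha t}&\multicolumn{2}{c}{f=t^\epsilon}\\
&\text{\cite{KZ12}}&\text{here}&\text{\cite{KZ12}}&\text{here}\\ \hline
\text{(i)}&\log^{\alpha-1}t&\log^{\alpha-1/2}t&t^\epsilon\log^{-1}t&t^\epsilon\log^{\epsilon-1/2}t\\
\text{(ii)}&\log^{\alpha-1}t&\log^{\alpha}t&t^{\epsilon-\eta}&t^\epsilon\log^{-\nu\epsilon}t\\
\text{(iii)}&\log^{\alpha-3/2-\eta}t&\log^{\alpha-1/2}t&t^{\epsilon-\eta}&t^\epsilon\log^{\epsilon-1/2}t
\end{array}
$$
For $f=t^\epsilon$ on a smooth domain, the bound $1/\epsilon$ on the order of contact is due to Catlin \cite{C83} and the rate $t^{\epsilon-\eta}$ in (ii) to McNeal \cite{McN92}. Khanh \cite{Kh13} gave another approach to the type along curves, through peak functions. Lower bounds for $B_\Om$ from geometric or potential theoretic hypotheses are in \cite{DH00,PT17}.

The rate $\log^\alpha$ in (ii) is attained on the model $\Re z_2+\exp(-|z_1|^{-1/\alpha})<0$ (cf.\ \cite{KZ10,Bh19}). The rate in (i) and (iii) is optimal as well.

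\begin{Thm}
\label{sharp}
Let $n\ge3$ and let $f$ be a gain such that $f(t)t^{-\beta}$ is nonincreasing for some $\beta\in(0,\frac12)$. Let $g$ be nondecreasing and unbounded, with $g/\tilde f\to\infty$. Then there is a bounded pseudoconvex domain $\Om\subset\C^n$, with an $f$-estimate at $z_o$ in every degree, for which {\rm(i)} and {\rm(iii)} are false for every $q\le n-2$ when $\tilde f$ is replaced by $g$.

The boundary can be taken of class $C^k$ for any given integer $k$ with $2\le k<1/\beta$, and of class $C^\infty$ if $\log f(t)=o(\log t)$. If $f=o(\sqrt{\log})$, it can be taken $C^\infty$ and containing a complex manifold of dimension $n-2$ through $z_o$.
\end{Thm}

Two consequences deserve to be singled out.

\begin{Cor}
\label{cor}
Let $b\Om$ be smooth and $1\le q\le n-1$.
\begin{itemize}
\item[(a)] The supremum of the $\epsilon\le\frac12$ for which an $\epsilon$-subelliptic estimate holds in degree $q$ at $z_o$ equals the supremum of those for which Property $(t^\epsilon\text-P_q)$ holds at $z_o$.
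\item[(b)] If an $f$-estimate holds in degree $q$ at $z_o$ and $f/\sqrt{\log}$ is unbounded at infinity, then a compact neighborhood of $z_o$ in $b\Om$ has Catlin's Property $(P_q)$ and contains no $q$-dimensional variety.
\end{itemize}
\end{Cor}

For $q=1$, part (a) is in \cite{KZ12}. Part (b) applies to Kohn's superlogarithmic estimates \cite{K02}, and by Theorem~\ref{sharp} its threshold $\sqrt{\log}$ cannot be lowered. Two questions are not settled here. One is the optimality of $\tilde f$ for $q=n-1$. The other is whether the logarithms in (ii) and (iii) can be dropped when $f=t^\epsilon$ and $b\Om$ is $C^\infty$; by Theorem~\ref{sharp}, the one in (iii) cannot be dropped for $C^k$ boundaries with $2\le k<1/\epsilon$.

The method does not use regularity theory for $\Box$. We work in the Bergman space with Gaussian weight $e^{-t|\zeta|^2}$. There, the second moment of a normalized reproducing kernel in any complex direction is at most $1/t$, with equality on $\C^n$. The main new point, Proposition~\ref{rigid}, is that near equality in $q$ orthogonal directions produces a $(0,q)$-form of energy $O(t)$ which is close to the kernel. The $f$-estimate rules this out for a kernel concentrated near $b\Om$, and the resulting defect in the moments becomes positivity of a Levi form. The idea of making weights from the logarithm of a Bergman kernel comes from \cite{KZ12}, and the use of normal derivatives of high order from \cite{C83}. We use the kernel which reproduces the normal derivative of order $m\approx\log\delta^{-1}$ at depth $\delta$. Its logarithm oscillates by $O(m)$, and a fixed part of its mass lies at depth $O(\delta/m)$. These two facts account for the two logarithms in \eqref{tildef}.

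\section{Gaussian estimates and weights with parameter}
\label{s2}

After a unitary change of coordinates we may take $r=\Re z_n+r_0(z_1,\dots,z_{n-1},\Im z_n)$, with $r_0(0)=0$ and $dr_0(0)=0$. Let $e_n=(0,\dots,0,1)$. Fix a small ball $\B=\B(0,\rho_0)$, $\rho_0\le1$, such that $|\nabla r|\le2$ on $\B$ and $\delta(z)\le-r(z)\le2\delta(z)$ on $\bar\Om\cap\B$. The level sets of $r$ are translates of $b\Om$, hence pseudoconvex. So $\di\dib r(X)\ge-C_0|X||\di r(X)|$ on $\B$ for some $C_0\ge1$. It follows that, if $\theta'\ge0$, $\theta''>0$ and $\sigma>0$,
\begin{equation}
\label{theta}
\di\dib\big(\theta(r/\sigma)\big)(X)\ge\frac{\theta''}{2\sigma^2}|\di r(X)|^2-\frac{C_0^2\theta'^2}{2\theta''}|X|^2 .
\end{equation}
This section is devoted to the following statement, from which (i) and (iii) will follow.

\begin{Thm}
\label{weights}
Suppose that an $f$-estimate holds in degree $q$ at $z_o$. There are $c,\delta_0>0$ and a neighborhood $W$ of $z_o$ with the following property. For every $\delta<\delta_0$ and every integer $m\ge\log\delta^{-1}$ there is a function $\phi$, of class $C^2$ near $\{-\delta\le r\le0\}\cap W$, such that on this set
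\begin{equation}
\label{wt}
|\phi-e^{r/\delta}|\le\frac1{20},\qquad H_q\phi\ge\frac cm\,f\Big(\frac{cm}\delta\Big)^2 .
\end{equation}
If $b\Om$ is smooth, so is $\phi$.
\end{Thm}

Let $D$ be either $\Om$ or $\Om\cap\B$. For $t\ge1$ and a center $\zeta_o\in\C^n$, set
$$
\no u_{t,E}^2=\int_{E}|u|^2e^{-t|\zeta-\zeta_o|^2}dV,\qquad \no u_t=\no u_{t,D},
$$
where the $d\bar\zeta_J$ are orthonormal and forms on $D$ are extended by zero. We denote by $(\cdot,\cdot)_t$, $\dib^*_t$, $Q_t$, $N_t$, $P_t$ the corresponding inner product, adjoint, energy, Neumann operator and projection onto the Bergman space $A^2(D)$. Let $\mathcal D^p(D)=\Dom\dib\cap\Dom\dib^*_t$ in degree $(0,p)$; this space does not depend on the weight. H\"ormander's theory (\cite{H65}, \cite[Ch.~2]{S10}) gives, in degree $p\ge1$,
\begin{equation}
\label{horm}
Q_t(u)\ge pt\no u_t^2\quad(u\in\mathcal D^p(D)),\qquad 0\le N_t\le\frac1{pt}.
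\end{equation}
Also, $N_t$ preserves $\ker\dib$, and $w=\dib_t^*N_t\dib w$ if $w\in\Dom\dib$ is orthogonal to $\ker\dib$.

The $f$-estimate is used only through the next lemma.

\begin{Lem}
\label{strip}
Suppose that an $f$-estimate holds in degree $q$ at $z_o$. There are $C_1$ and a ball $V=\B(0,2\rho_1)\Subset\B$ such that, for all $\zeta_o$, all $t,\lambda\ge1$, $\sigma>0$ and $u\in\mathcal D^q(D)$,
\begin{equation}
\label{strip1}
\no u^2_{t,S_\sigma\cap V}\le C_1\big(f(\lambda)^{-2}Q_t(u)+\sigma\lambda\no u_t^2\big).
\end{equation}
\end{Lem}

\begin{proof}
We may assume $\sigma\lambda\le1$. First let $u$ be as in \eqref{fest}, with support in a fixed compact subset of $U$. By the basic estimate, $\no u^2+\sum_j\no{\di_{\bar z_j}u}^2\lesssim Q(u)$. In the half space $\{\varrho<0\}$ write $u=u'+u''$, where $u'$ carries the frequencies with $1+|\xi|^2\le\lambda^2$. Then $\no{u''}^2\lesssim f(\lambda)^{-2}Q(u)$.

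The field $\di_\varrho$ is a combination, with $C^1$ coefficients, of the $\di_{\bar z_j}$ and the $\di_{a_i}$. Thus $\di_\varrho u=\sum c_j\di_{\bar z_j}u+\sum\di_{a_i}(b_iu)+b_0u$ with bounded $c_j,b_i$, and so $\no{\di_\varrho u'}^2\lesssim Q(u)+\lambda^2\no u^2$. Hence
$$
\sup_\varrho\int|u'(a,\varrho)|^2da\lesssim\no{u'}\no{\di_\varrho u'}\lesssim\lambda\no u^2+\lambda^{-1}Q(u).
$$
Integrate over an interval of length $O(\sigma)$ and use $\sigma/\lambda\le\lambda^{-2}\lesssim f(\lambda)^{-2}$. This gives
\begin{equation}
\label{strip0}
\int_{S_\sigma}|u|^2dV\lesssim f(\lambda)^{-2}Q(u)+\sigma\lambda\no u^2 .
\end{equation}
Since $C^1$ forms are dense in $\mathcal D^q(\Om)$ for the graph norm \cite[Prop.~2.3]{S10}, \eqref{strip0} holds for all $u\in\mathcal D^q(\Om)$ supported in a fixed ball $V'\Subset U\cap\B$ centered at $0$.

Let $V\Subset V'$. Choose cut-off functions $\chi_i$ with $\sum\chi_i^2=1$ on $V$, $|\chi_i|\le1$ and $|\nabla\chi_i|\lesssim\sqrt t$. We take them supported in balls $\B_i\subset V'$ with bounded overlap, centers $p_i$ and radius $O(t^{-1/2})$. Write $t|\zeta-\zeta_o|^2=t|\zeta-p_i|^2+2\Re h_i$ with $h_i$ holomorphic and affine. For $u\in\mathcal D^q(D)$ put $u_i=\chi_ie^{-h_i}u\in\mathcal D^q(\Om)$. On $\B_i$ the function $t|\zeta-p_i|^2$ is bounded and its gradient is $O(\sqrt t)$. Therefore $|u_i|^2$ is comparable to $\chi_i^2|u|^2e^{-t|\zeta-\zeta_o|^2}$, and
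$$
Q(u_i)\lesssim\no{\dib u}^2_{t,\B_i}+\no{\dib_t^*u}^2_{t,\B_i}+t\no u^2_{t,\B_i}.
$$
Apply \eqref{strip0} to each $u_i$, sum, and use \eqref{horm}.
\end{proof}

Let $\ell$ be a holomorphic affine function with $|d\ell|=1$, and let $T_\ell$ be multiplication by $\ell$ on $A^2(D)$, so that $T_\ell^*h=P_t(\bar\ell h)$. Since $\bar\ell h-P_t(\bar\ell h)=\dib_t^*N_t(h\,d\bar\ell)$, we have the familiar identity
\begin{equation}
\label{hankel}
\no{\ell h}_t^2=\no{T_\ell^*h}_t^2+\big(N_t(h\,d\bar\ell),h\,d\bar\ell\big)_t,\qquad h\in A^2(D).
\end{equation}

\begin{Lem}
\label{moments}
If $(T_\ell^*)^jh=0$, then $\no{\ell h}_t^2\le jt^{-1}\no h_t^2$. If $T_\ell^*h=0$, then moreover $\no{\ell^2h}_t^2\le2t^{-2}\no h_t^2$.
\end{Lem}

\begin{proof}
Write $T=T_\ell$. By \eqref{horm} and \eqref{hankel}, $0\le[T^*,T]\le1/t$. The first claim is trivial for $j=0$. If it holds for $j$ and $(T^*)^{j+1}h=0$, then
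$$
\no{T^*h}_t^2=(TT^*h,h)_t\le\sqrt{j/t}\,\no{T^*h}_t\no h_t .
$$
Thus $\no{Th}_t^2\le\no{T^*h}_t^2+t^{-1}\no h_t^2\le(j+1)t^{-1}\no h_t^2$. If $T^*h=0$, then $T^*Th=[T^*,T]h$, so $\no{T^2h}^2_t\le\no{T^*Th}_t^2+t^{-1}\no{Th}_t^2\le2t^{-2}\no h_t^2$.
\end{proof}

We now show that near equality in $q$ directions produces a $q$-form of low energy.

\begin{Pro}
\label{rigid}
For every $\eta>0$ there is $\gamma=\gamma(\eta,q)\in(0,1)$ with the following property. Let $\ell_1,\dots,\ell_q$ be holomorphic affine functions with orthonormal differentials, and let $k\in A^2(D)$ satisfy
$$
\no k_t=1,\qquad T_{\ell_i}^*k=0,\qquad t\no{\ell_ik}_t^2\ge1-\gamma\qquad(i=1,\dots,q).
$$
Then there is $u\in\mathcal D^q(D)$ with
$$
\no u_t\le1,\qquad Q_t(u)\le qt,\qquad\no{u-k\,d\bar\ell_1\wedge\dots\wedge d\bar\ell_q}_t\le\eta .
$$
\end{Pro}

\begin{proof}
For $i\in I\subset\{1,\dots,q\}$ define the sign $\epsilon^I_i$ by $d\bar\ell_I=\epsilon_i^I\,d\bar\ell_i\wedge d\bar\ell_{I\setminus i}$. Put $u_\emptyset=k$ and, for $|I|=p\ge1$,
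$$
w_I=\sum_{i\in I}\epsilon_i^I\,\bar\ell_i\,u_{I\setminus i},\qquad
\alpha_I=\frac1p\sum_{i\in I}\epsilon_i^I\,d\bar\ell_i\wedge u_{I\setminus i},\qquad
u_I=pt\,N_t\alpha_I .
$$
By induction and \eqref{horm}, we have $\dib u_I=0$, $\dib w_I=p\alpha_I$ and $\no{u_I}_t\le\no{\alpha_I}_t\le1$.

We claim that $\dib_t^*u_I=tw_I$. For this it suffices that $w_I\perp\ker\dib$. When $p=1$, this is the hypothesis $T_{\ell_i}^*k=0$. Let $p\ge2$. Multiplication by $\bar\ell_i$ preserves $\Dom\dib_t^*$ and commutes with $\dib_t^*$, because its adjoint commutes with $\dib$. By induction,
$$
\dib_t^*w_I=t\sum_{i\ne j}\epsilon_i^I\epsilon_j^{I\setminus i}\,\bar\ell_i\bar\ell_j\,u_{I\setminus\{i,j\}}=0,
$$
since the sign is antisymmetric in $i,j$. Closed forms of degree $p-1\ge1$ are exact, so $w_I\perp\ker\dib$, and the claim is proved. It follows that
$$
t^2\no{w_I}_t^2=Q_t(u_I)=pt\,(\alpha_I,u_I)_t\le pt,
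$$
and therefore
\begin{equation}
\label{close}
\no{u_I-\alpha_I}_t^2\le2-\frac{2t}p\no{w_I}_t^2 .
\end{equation}

Let $\eta_p=\max_{|I|=p}\no{u_I-k\,d\bar\ell_I}_t$, so that $\eta_0=0$ and $\no{\alpha_I-k\,d\bar\ell_I}_t\le\eta_{p-1}$. Compare $w_I$ with $v_I=\sum_{i\in I}\epsilon_i^I\bar\ell_ik\,d\bar\ell_{I\setminus i}$. We have $|v_I|^2=\sum_{i\in I}|\ell_ik|^2$. Hence $t\no{v_I}_t^2\ge p(1-\gamma)$ and, by Lemma~\ref{moments} and Cauchy--Schwarz, $\no{\ell_iv_I}_t^2\le2pt^{-2}$. Thus
\begin{align*}
\no{w_I}_t^2&\ge\no{v_I}_t^2-2|(w_I-v_I,v_I)_t|
\ge\no{v_I}_t^2-2\eta_{p-1}\sum_{i\in I}\no{\ell_iv_I}_t\\
&\ge\frac pt\big(1-\gamma-2\sqrt{2p}\,\eta_{p-1}\big).
\end{align*}
With \eqref{close} this gives $\eta_p\le\eta_{p-1}+(2\gamma+4\sqrt{2p}\,\eta_{p-1})^{1/2}$. So $\eta_q\le\eta$ if $\gamma$ is small in terms of $\eta$ and $q$. Take $u=u_{\{1,\dots,q\}}$.
\end{proof}

For the rest of the section, $D=\Om\cap\B$ and $\zeta_o=0$. Write $\di_n=\di/\di\zeta_n$ and set
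$$
K_m(z)=\sup\{|\di_n^mh(z)|^2:\ h\in A^2(D),\ \no h_t\le1\}.
$$
Then $K_m=\sum_j|\di_n^mh_j|^2$ for any orthonormal basis $\{h_j\}$ of $A^2(D)$, and $K_m$ is smooth and positive on $D$. Let $k_z$ be the unit vector of $A^2(D)$ defined by
\begin{equation}
\label{repr}
\di_n^mh(z)=\sqrt{K_m(z)}\,(h,k_z)_t,\qquad h\in A^2(D).
\end{equation}

\begin{Pro}
\label{mass}
There are constants $M\ge2$, $C_2$ and $\epsilon_0>0$ with the following property. Let $\delta$ be small, $m\ge\log\delta^{-1}$, $\sigma=M\delta/m$ and $8C_0^2m\le t\le1/\sigma$. If $|z|\le\rho_0/2$ and $\delta\le-r(z)\le2\delta$, then
\begin{itemize}
\item[(a)] $\big|\log K_m(z)-t|z|^2-2\log(m!\,\delta^{-m})\big|\le C_2m$;
\item[(b)] $\no{k_z}_{t,S_\sigma}\ge\epsilon_0$.
\end{itemize}
\end{Pro}

\begin{proof}
Put $\Gamma=m!\,e^{t|z|^2/2}$. In this proof the constants $C$ are independent of $M$, which is chosen at the end.

(a) Let $\delta/2\le\rho\le M\delta$. On $\B(z,\rho)$ we have $t|\zeta|^2\le t|z|^2+2t\rho\le t|z|^2+2m$, and also $\rho^{-n}\le2^ne^{nm}$. The mean value and Cauchy inequalities give
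\begin{equation}
\label{cauchy}
|\di_n^mh(z)|\le\Gamma\,(C/\rho)^m\no h_{t,\B(z,\rho)}
\end{equation}
for $h$ holomorphic on $\B(z,\rho)$. As $\B(z,\delta/2)\subset D$, this yields the upper bound for $K_m(z)$.

For the lower bound, consider on the slice $D\cap(z+\C e_n)$ the function
$$
h(\zeta_n)=\Big(\frac{\zeta_n-z_n}{\zeta_n-z_n-3\delta}\Big)^m e^{t\bar z_n(\zeta_n-z_n)+t|z|^2/2}.
$$
Since $r(z+3\delta e_n)\ge\delta$, the pole is at distance at least $\delta/2$ from the slice. Hence $|h|^2e^{-t|\zeta|^2}\le7^{2m}$ there, while $|\di_n^mh(z)|=\Gamma(3\delta)^{-m}$. The Ohsawa--Takegoshi theorem \cite{OT87} extends $h$ to $D$, and bounds the weighted $L^2$ norm of the extension by that of $h$, with a constant independent of the plurisubharmonic weight. Thus
\begin{equation}
\label{lower}
\sqrt{K_m(z)}\ge\Gamma\,(C\delta)^{-m}.
\end{equation}

(b) We approximate $k=k_z$ by a function holomorphic on the larger pseudoconvex set $D'=\{r<M\delta\}\cap\B$, on which $r/\sigma<m$. Let $s(x)=\log(1+e^x)$ and $\theta=s+s^2/m$. For $x\le m$ we have
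$$
0\le\theta\le6m,\qquad0\le\theta'\le5s',\qquad\theta''\ge s''+2s'^2/m,
$$
so that $\theta'^2/\theta''\le13m$. Moreover $\theta\le2$ on $(-\infty,0]$ and $\theta''\ge\frac16$ on $[-1,0]$. By \eqref{theta} and $t\ge8C_0^2m$, the weight $\Phi=t|\zeta|^2+\theta(r/\sigma)$ is strictly plurisubharmonic on $D'$, and $\di\dib\Phi(X)\ge|\di r(X)|^2/(12\sigma^2)$ where $-\sigma\le r\le0$.

Let $\chi=\chi_0(r/\sigma)$, where $0\le\chi_0\le1$ is a fixed smooth function, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[-\frac12,\infty)$. Note that $D\cap\{r\ge-\sigma\}\subset S_\sigma$. H\"ormander's theorem gives a solution of $\dib v=k\,\dib\chi$ on $D'$ with
$$
\int_{D'}|v|^2e^{-\Phi}dV\le\int_{D'}|k\,\dib\chi|^2_{\di\dib\Phi}\,e^{-\Phi}dV\le C\no k^2_{t,S_\sigma}.
$$
Then $h=\chi k-v$ is holomorphic on $D'$ and
$$
\no{k-h}_{t,D}\le C\no k_{t,S_\sigma},\qquad\no h_{t,D'}\le Ce^{3m}.
$$
Since $\B(z,M\delta/2)\subset D'$, \eqref{cauchy} and \eqref{lower} give $|\di_n^mh(z)|\le(C/M)^m\sqrt{K_m(z)}$. Fix $M\ge2C$. By \eqref{repr}, $|(h,k)_t|\le\frac12$. Hence $\no{k-h}_{t,D}\ge\frac12$, which proves (b).
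\end{proof}

\begin{proof}[Proof of Theorem~\ref{weights}]
Let $\eta=\epsilon_0/4$ and let $\gamma$ be given by Proposition~\ref{rigid}. Put
$$
\sigma=M\delta/m,\qquad\lambda=c_1/\sigma,\qquad t=c_2f(\lambda)^2 .
$$
Here $c_1,c_2\in(0,1)$ are fixed so small that $C_1(qc_2+c_1)\le\eta^2$ and $c_2f(x)^2\le x$ for $x\ge1$. For small $\delta$ we have $\lambda\ge1$ and $t\le1/\sigma$. We have to achieve $H_q\phi\gtrsim t/m$.

Let $\phi_0=e^{r/\delta}+C_0^2|z|^2$, and take $W\subset\B(0,\rho_1/2)$ so small that $C_0^2|z|^2\le\frac1{40}$ on $W$. By \eqref{theta},
\begin{equation}
\label{phi0}
\di\dib\phi_0(X)\ge\frac{|\di r(X)|^2}{2e\delta^2}+\frac12|X|^2\qquad\text{where }-\delta\le r\le0 .
\end{equation}
Let $A=\max\{8C_0^2,(n+1)(\rho_1\eta)^{-2}\}$. If $t<Am$, then $\phi=\phi_0$ will do. We therefore assume $t\ge Am$, so that Proposition~\ref{mass} applies.

Fix $z$ with $|z|\le\rho_1$ and $\delta\le-r(z)\le2\delta$, and let $k=k_z$. By diagonalizing a Hermitian form, choose linear combinations $\ell_1,\dots,\ell_{n-1}$ of $\zeta_1-z_1,\dots,\zeta_{n-1}-z_{n-1}$, with orthonormal differentials, such that the $\ell_jk$ are mutually orthogonal. Order them so that $s_j:=t\no{\ell_jk}_t^2$ is nonincreasing. Put $\ell_n=\zeta_n-z_n$. By \eqref{repr}, $T^*_{\ell_j}k=0$ for $j<n$ and $(T^*_{\ell_n})^{m+1}k=0$. Lemma~\ref{moments} gives $s_j\le1$ for $j<n$, and
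$$
\no k^2_{t,D\setminus V}\le\rho_1^{-2}\sum_{j=1}^n\no{\ell_jk}_t^2\le\frac{m+n}{t\rho_1^2}\le\eta^2 .
$$
By Proposition~\ref{mass}(b), $\no k_{t,S_\sigma\cap V}\ge3\eta$. We deduce that
\begin{equation}
\label{defect}
s_j<1-\gamma\qquad\text{for }q\le j\le n-1 .
\end{equation}
Indeed, otherwise $s_1,\dots,s_q\ge1-\gamma$. The form $u$ of Proposition~\ref{rigid} would then satisfy $\no u_{t,S_\sigma\cap V}\ge2\eta$, whereas \eqref{strip1} gives $\no u^2_{t,S_\sigma\cap V}\le C_1(qc_2+c_1)\le\eta^2$.

Complete $h_0=k$ and $h_j=\ell_jk/\no{\ell_jk}_t$, $1\le j<n$, to an orthonormal basis of $A^2(D)$. We have $\di_n^mh_j(z)=0$ for all $j\ge1$, and $\di_n^m(\ell_jk)=\ell_j\di_n^mk$ for $j<n$. Hence, at $z$,
$$
\di\dib\log K_m(X)=\frac{\sum_{j\ge1}|X\di_n^mh_j(z)|^2}{K_m(z)}\ge t\sum_{j=1}^{n-1}\frac{|d\ell_j(X)|^2}{s_j}.
$$
Together with $s_j\le1$ and \eqref{defect}, this gives
\begin{equation}
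\label{hess}
\di\dib\big(\log K_m-t|z|^2\big)(X)\ge t\big(\gamma\,\Pi(X)-2|X_n|^2\big),\qquad\Pi(X):=\sum_{j=q}^n|d\ell_j(X)|^2 .
\end{equation}
The form $\Pi$ belongs to an orthogonal projection of rank $n-q+1$, so the sum of its $q$ smallest eigenvalues is $1$.

Now let $z\in W$ with $-\delta\le r(z)\le0$. The above applies at the point $z-\delta e_n$. Define
$$
\Psi(z)=\frac1m\Big(\log K_m(z-\delta e_n)-t|z-\delta e_n|^2-2\log(m!\,\delta^{-m})\Big),\qquad
\phi=\phi_0+\frac{\Psi}{40C_2}.
$$
The first inequality in \eqref{wt} follows from Proposition~\ref{mass}(a). Since $\di r=\frac12dz_n$ at $0$, we may shrink $W$, independently of $\delta$ and $m$, so that $2|X_n|^2\le16|\di r(X)|^2+\frac\gamma{2q}|X|^2$ on $W$. By \eqref{hess},
$$
\di\dib\Psi(X)\ge\frac{\gamma t}m\Big(\Pi(X)-\frac{|X|^2}{2q}\Big)-\frac{16t}m|\di r(X)|^2 .
$$
As $t/m\le\delta^{-1}$, the last term is absorbed by \eqref{phi0} when $\delta$ is small. We conclude that $H_q\phi\ge\gamma t/(80C_2m)$.
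\end{proof}

\section{From estimate to order of contact - Proof of Theorem~\ref{main} (i)}
\label{s3}

Bounded weights limit the size of varieties, by the following standard argument.

\begin{Lem}
\label{variety}
Let $Z$ be a variety of pure dimension $q$ through $0$. There is $C_Z$ with the following property for all small $\rho$. If $\phi$ is $C^2$ near $Z\cap\B(0,\rho)$, and $|\phi|\le2$ and $H_q\phi\ge E>0$ on this set, then $E\le C_Z\rho^{-2}$.
\end{Lem}

\begin{proof}
Let $\omega=i\di\dib|z|^2$. Choose $\chi\in C_c^\infty(\B(0,\rho))$, nonnegative, equal to $1$ on $\B(0,\rho/2)$, and with second derivatives $O(\rho^{-2})$. The current of integration over $Z$ is closed, so
\begin{align*}
E\operatorname{vol}\big(Z\cap\B(0,\rho/2)\big)&\lesssim\int_Z\chi\,i\di\dib\phi\wedge\omega^{q-1}
=\int_Z\phi\,i\di\dib\chi\wedge\omega^{q-1}\\
&\lesssim\rho^{-2}\operatorname{vol}\big(Z\cap\B(0,\rho)\big).
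\end{align*}
Both volumes are comparable to $\rho^{2q}$, because the Lelong number of $Z$ at $0$ is finite and positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} {\rm(i)}]
There is $C\ge1$ with $|r|\le CF(\rho)$ on $Z\cap\B(0,\rho)$ for all small $\rho$. Put $x=1/F(\rho)$ and $\delta=4C/x$. The translate of $Z\cap\B(0,\rho)$ by $-\frac\delta2e_n$ lies in $\{-\delta<r<0\}\cap W$. Apply Theorem~\ref{weights} with $m=\lceil A\log x\rceil$, where $A=\max\{1,4C/c\}$. Then $m\ge\log\delta^{-1}$ and $cm/\delta\ge x\log x$, so $H_q\phi\gtrsim\tilde f(x)^2$. Lemma~\ref{variety}, applied to $\phi(\cdot-\frac\delta2e_n)$, gives $\tilde f(x)\lesssim1/\rho$.
\end{proof}

\section{From estimate to growth of the Bergman metric - Proof of Theorem~\ref{main} (ii)}
\label{s4}

Fix $z\in\Om$ near $z_o$ and a unit vector $X$. Write $\delta=\delta(z)$ and $L=\log\delta^{-1}$. In this section $D=\Om$ and the Gaussian weight is centered at $\zeta_o=z$. For $t\ge0$ put
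\begin{align*}
K(t)&=\sup\{|h(z)|^2:\ h\in A^2(\Om),\ \no h_t\le1\},\\
J(t)&=\sup\{|Xh(z)|^2:\ h\in A^2(\Om),\ h(z)=0,\ \no h_t\le1\}.
\end{align*}
Then $B_\Om(z,X)^2=J(0)/K(0)$. We shall see that $J(t)/K(t)\ge t$, and that the $f$-estimate keeps this quotient from growing over a long range of $t$. Let $k_0$ and $k_1$, which depend on $t$, be the extremal unit vectors. Thus $k_1(z)=0$ and
\begin{equation}
\label{k01}
h(z)=\sqrt K\,(h,k_0)_t\ \text{ for all }h,\qquad Xh(z)=\sqrt J\,(h,k_1)_t\ \text{ if }h(z)=0 .
\end{equation}

Let $G$ be the pluricomplex Green function of $\Om$ with pole at $z$. We need two known results.
\begin{itemize}
\item[(a)] There are $b\in(0,1]$ and $C$, depending only on $\Om$, such that for $z$ near $b\Om$
$$
|G(\zeta)|\le C\big(\delta/\delta(\zeta)\big)^{b/n}L^2\qquad\text{whenever }\delta(\zeta)\ge\delta L^{2n/b}.
$$
This is a weakened form of B\l ocki's estimate \cite[Section~5]{Bl05}; see the proof of \cite[Theorem~4.1]{CF11}. For $b$ one takes a Diederich--Forn\ae ss exponent of $\Om$ \cite{DF77}.
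\item[(b)] Let $\mathcal L\ne0$ be a continuous linear functional on $A^2(\Om)$, and let $p>0$. Let $\no{\mathcal L}_{(s)}$ be its norm when $A^2(\Om)$ carries the weight $\exp(-t|\zeta-z|^2-p\max\{G+s,0\})$. Then $s\mapsto\log\no{\mathcal L}_{(s)}$ is convex on $[0,\infty)$. This is Berndtsson's theorem \cite{B09}, in the form used in \cite{BL16}.
\end{itemize}
Set $\nu=1+3n/b$ and $\sigma=\delta L^{\nu-1}$. The next lemma applies the argument of \cite{BL16} to $k_1$.

\begin{Lem}
\label{green}
We have $\no{k_1}^2_{t,\Om\setminus S_\sigma}\lesssim1/L$, uniformly in $t$, $z$ and $X$.
\end{Lem}

\begin{proof}
Let $\mathcal L(h)=(h,k_1)_t$. By \eqref{k01}, $\mathcal L(h)$ depends only on the $1$-jet of $h$ at $z$. The set $\{G\le-s\}$ contains $\B(z,\delta e^{-s})$. By Cauchy's inequalities, the convex function $\log\no{\mathcal L}_{(s)}-(n+1)s$ is therefore bounded above on $[0,\infty)$. So it is nonincreasing, and it vanishes at $s=0$. Apply the resulting bound to $\mathcal L(k_1)=1$ and let $p\to\infty$. We get $1\le e^{2(n+1)s}\no{k_1}^2_{t,\{G\le-s\}}$, whence
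$$
\no{k_1}^2_{t,\{G>-s\}}\le2(n+1)s .
$$
By (a), $\Om\setminus S_\sigma\subset\{G>-s\}$ for $s=2C/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} {\rm(ii)}]
Let $t\ge1$. Choose affine functions $\ell_1,\dots,\ell_n$, vanishing at $z$, with orthonormal differentials and with $d\ell_1(X)=1$; then $d\ell_i(X)=0$ for $i>1$. Using $\ell_1k_0$ as a competitor for $J$, and then Lemma~\ref{moments}, we get
\begin{equation}
\label{KJ}
K/J\le\no{\ell_1k_0}_t^2\le1/t .
\end{equation}
By \eqref{k01}, $(\ell_ih,k_1)_t=d\ell_i(X)h(z)/\sqrt J$ for all $h$, so that $\sum_i\no{T_{\ell_i}^*k_1}_t^2=K/J$. Now \eqref{hankel} gives
\begin{equation}
\label{k1}
\sum_i\no{\ell_ik_1}_t^2=\frac KJ+\sum_iE_i\le\frac{n+1}t,\qquad E_i:=\big(N_t(k_1d\bar\ell_i),k_1d\bar\ell_i\big)_t .
\end{equation}

On a fixed closed subspace of $A^2(\Om)$ we can write $\no h_t^2=(\mathcal G_th,h)_0$, with $\mathcal G_t$ invertible and smooth in $t$. The functional $(\cdot,x)_0$ has squared norm $(\mathcal G_t^{-1}x,x)_0$. Differentiating this expression, we find
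$$
(\log K)'=\sum_i\no{\ell_ik_0}_t^2,\qquad(\log J)'=\sum_i\no{\ell_ik_1}_t^2 .
$$
By \eqref{KJ} and \eqref{k1},
\begin{equation}
\label{ode}
\big(\log(J/K)\big)'\le\sum_iE_i .
\end{equation}

To estimate $E_i$, let $\lambda=\delta^{-1}L^{-\nu}$, so that $\sigma\lambda=1/L$, and let $\Sigma=S_\sigma\cap V$. We may assume $\lambda\ge1$ and $|z|\le\rho_1$. Lemma~\ref{green}, \eqref{k1} and Chebyshev's inequality give $\no{k_1}^2_{t,\Om\setminus\Sigma}\lesssim L^{-1}+t^{-1}$. The form $u=N_t(k_1d\bar\ell_i)$ satisfies $Q_t(u)=E_i$ and $\no u_t^2\le E_i/t$. By Lemma~\ref{strip},
$$
E_i\le\no u_{t,\Sigma}+\no u_t\no{k_1}_{t,\Om\setminus\Sigma}
\lesssim E_i^{1/2}\Big(\frac1{f(\lambda)^2}+\frac1{tL}+\frac1{t^2}\Big)^{1/2}.
$$
So $E_i\lesssim f(\lambda)^{-2}+(tL)^{-1}+t^{-2}$. Put $t_1=f(\lambda)^2$; then $\log t_1\lesssim L$. The integral of the right side of \eqref{ode} over $[1,t_1]$ is therefore bounded independently of $z$ and $X$. The norms for $t=0$ and $t=1$ are uniformly equivalent. Hence, by \eqref{KJ},
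\[
B_\Om(z,X)^2\gtrsim\frac{J(1)}{K(1)}\gtrsim\frac{J(t_1)}{K(t_1)}\ge t_1=f\big(\delta^{-1}L^{-\nu}\big)^2 .\qedhere
\]
\end{proof}

\section{From estimate to $P_q$-property - Proof of Theorem~\ref{main} (iii)}
\label{s5}

\begin{proof}[Proof of Theorem~\ref{main} {\rm(iii)}]
Apply Theorem~\ref{weights} with $8\delta$ in place of $\delta$ and with $m=\lceil A\log\delta^{-1}\rceil$, where $A=\max\{1,8/c\}$. We obtain $\phi$ on $\{-8\delta\le r\le0\}\cap W$ with $H_q\phi\gtrsim\tilde f(\delta^{-1})^2$. Near $\{r=-8\delta\}$ we have $\phi<\frac12$, because $e^{-1}+\frac1{20}<\frac12$. On $S_\delta\cap W$ we have $r\ge-2\delta$, and so $\phi\ge e^{-1/4}-\frac1{20}>\frac7{10}$.

Fix a smooth convex nondecreasing function $\Theta$ which vanishes on $(-\infty,\frac12]$ and has $\Theta'(\frac7{10})>0$ and $\Theta(2)=1$. Let $\phi^\delta=\Theta(\phi)$, extended by zero to $\{r<-8\delta\}\cap W$. Then $0\le\phi^\delta\le1$ and $H_q\phi^\delta\ge\Theta'(\phi)H_q\phi$. Thus $H_q\phi^\delta\ge0$ on $\bar\Om\cap W$ and $H_q\phi^\delta\gtrsim\tilde f(\delta^{-1})^2$ on $S_\delta\cap W$.
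\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \cite[Theorem~2.2]{C87}, Property $(t^\epsilon\text-P_q)$ implies an $\epsilon$-subelliptic estimate in degree $q$. Conversely, for $f=t^\epsilon$ we have $\tilde f\gtrsim t^{\epsilon'}$ for every $\epsilon'<\epsilon$. This proves (a).

In (b), $\tilde f\ge f/\sqrt{\log}$ is unbounded. The weights $\phi^\delta$ are $C^2$ in a neighborhood of $b\Om\cap W$ and take values in $[0,1]$. Along a sequence $\delta\to0$, $H_q\phi^\delta\to\infty$ uniformly on $b\Om\cap W$. This is Property $(P_q)$ for the compact subsets of $b\Om\cap W$. Varieties are excluded by Lemma~\ref{variety}.
\end{proof}

\section{Optimality of the loss - Proof of Theorem~\ref{sharp}}
\label{s6}

We use coordinates $(x,y,w)\in\C^{n-2}\times\C\times\C$. Near $0$ the domain will be defined by $r=\Re w+\Phi(x,y)$, where $\Phi$ is a sum of layers which become active when $\log|y|+a_j|x|^2$ passes a threshold. Layers of this kind are those of Wang, Yuan and Zhang \cite{WYZ26}. To reach a prescribed gain we truncate them in $x$ and tune their parameters to $f$. The estimate is reduced to a scalar inequality, in the spirit of \cite{DM23}.

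\subsection*{The domain}
Let $(\kappa_j)_{j\ge1}$ be nondecreasing, with $\kappa_{j+1}\le\kappa_j+1$ and with $\kappa_1\ge4$ large. It will be either constant or slowly divergent. Put $\delta_0=1$ and
$$
L_j=\kappa_1+\dots+\kappa_j,\qquad\delta_j=e^{-L_j},\qquad a_j=e^{\kappa_j}f(1/\delta_j)^2 .
$$
The $a_j$ are nondecreasing. Since $f(t)t^{-\beta}$ is nonincreasing and $\kappa_1$ is large,
\begin{equation}
\label{geom}
\delta_{j+1}a_{j+1}\le e^{1-(1-2\beta)\kappa_{j+1}}\delta_ja_j\le\tfrac12\delta_ja_j .
\end{equation}
Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. Define
$$
b_j(x)=j\,\chi\Big(\frac{a_j|x|^2}j-1\Big),\qquad\psi_j(x)=a_j|x|^2-b_j(x),\qquad\rho_j(x)=a_j^{-1/2}e^{-3j-\psi_j(x)},
$$
$$
\Phi_j(x,y)=\delta_j\Big[b_j(x)+\chi\Big(\log\frac{|y|}{\rho_j(x)}+a_j|y|^2\Big)\Big],\qquad\Phi=\sum_{j\ge1}\Phi_j .
$$
We have $\psi_j=j\,\vartheta(a_j|x|^2/j)$, where $\vartheta(s)=s-\chi(s-1)$ is concave, nondecreasing and constant for $s\ge2$, with $\vartheta(0)=0$ and $\vartheta\le2$. Hence $0\le\psi_j\le2j$ and $\psi_j\le\psi_{j+1}$, so that $\rho_{j+1}\le e^{-3}\rho_j$.

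We can also write $\Phi_j=\delta_j[b_j+\chi(u_j-b_j)]$ with $u_j=\log|y|+a_j(|x|^2+|y|^2)+\text{const}$. The function $(u,b)\mapsto b+\chi(u-b)$ is convex and nondecreasing in each variable. So $\Phi_j$ is plurisubharmonic, nonnegative, and a nondecreasing function of $|x|$ and of $|y|$. Moreover,
\begin{equation}
\label{layer}
\Phi_j=\delta_jb_j(x)\ \text{ if }|y|\le e^{-1}\rho_j(x),\qquad
\di\dib\Phi_j=\delta_ja_j\,\mathrm{id}\ \text{ if }|y|\ge e\rho_j(x).
\end{equation}
In particular $\Phi_j$ is smooth. Let $\Xi_j=a_j^{1/2}e^{5j}\ge1/\rho_j$. The derivatives of order $i\ge1$ of $\psi_j$ are $O(\Xi_j^i)$. The same holds for $\log|y|$ where $|y|\ge e^{-1}\rho_j$, and for $a_j|y|^2$ where $|y|\le e\rho_j$. Since $\chi$ is affine on $[1,\infty)$, we get $\no{\Phi_j}_{C^k}\le C_k\delta_j\Xi_j^k$ on bounded sets for every $k\ge2$. There are two cases.
\begin{itemize}
\item If $\kappa_j\equiv\kappa$ and $k\beta<1$, then $\delta_j\Xi_j^k\lesssim e^{-j(\kappa(1-k\beta)-5k)}$. So $\Phi\in C^k$ for large $\kappa$.
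\item If $\kappa_j\to\infty$ and $\log f(t)=o(\log t)$, then $j=o(L_j)$ and $\log\Xi_j=o(L_j)$. So $\Phi\in C^\infty$.
\end{itemize}

Let $\Om=\{\hat r<0\}$, where
$$
\hat r=\Re w+\Phi(x,y)+\chi(|x|^2+|y|^2+|w|^2-1).
$$
The function $\hat r$ is a plurisubharmonic exhaustion of $\C^n$ and equals $r$ near $0$. It is nondecreasing in $|x|$, $|y|$ and $|\Im w|$, and on the $\Re w$-axis it is convex with negative minimum. So $\Om$ is bounded, connected and pseudoconvex. At a critical point of $\hat r$, the derivative in $\Re w$ shows that $\chi'>0$ in the last term. This forces $x=0$, $y=0$ and $\Im w=0$, and then $\hat r<0$. Thus $b\Om$ is as smooth as $\Phi$.

\subsection*{The estimate}
Let $\mu(x,y)\ge0$ be the least eigenvalue of $\di\dib\Phi$. Let $u\in\Dom\dib^*$ be a $C^1$ form of any positive degree, supported near $0$. On $b\Om$ the relations $\sum_ir_{z_i}u_{iK}=0$ express $u_{nK}$ through the $u_{iK}$ with $i<n$. So the Levi form acting on $u$ is $\gtrsim\mu|u|^2$. By the Morrey--Kohn identity, each coefficient $v$ of $u$ satisfies
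\begin{equation}
\label{MK}
\sum_i\no{\di_{\bar z_i}v}^2+\int_{b\Om}\mu|v|^2dS\lesssim Q(u).
\end{equation}
Use $(x,y,\Im w,r)$ as coordinates, and let $\hat v$ be the Fourier transform of $v$ in $\Im w$, at frequency $\tau$. Then $2\di_{\bar w}$ becomes $\di_r-\tau$, and for $i<n$ the field $\di_{\bar z_i}-2\Phi_{\bar z_i}\di_{\bar w}$ becomes $Y_i=\di_{\bar z_i}+\tau\Phi_{\bar z_i}$. With norms taken in $(x,y,r)$, put
$$
\mathcal E(\tau)=\no{(\di_r-\tau)\hat v}^2+\sum_{i<n}\no{Y_i\hat v}^2+\int_{\{r=0\}}\mu|\hat v|^2+\no{\hat v}^2 .
$$
By \eqref{MK}, $\int\mathcal E(\tau)d\tau\lesssim Q(u)+\no u^2$. Writing $\langle\tau\rangle=\max\{1,|\tau|\}$, we claim that
\begin{equation}
\label{claim}
f(\langle\tau\rangle)^2\no{\hat v}^2\lesssim\mathcal E(\tau).
\end{equation}
For fixed $(x,y)$, integration by parts gives
\begin{equation}
\label{normal}
\tau^2\int_{-\infty}^0|\hat v|^2dr\le\tau\,|\hat v|^2\big|_{r=0}+\int_{-\infty}^0|(\di_r-\tau)\hat v|^2dr .
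\end{equation}
This proves \eqref{claim} for $\tau\le-1$, and the case $|\tau|\le1$ is trivial.

Let $\tau\ge1$ and choose $j\ge1$ with $\tau\delta_j\le\frac18<\tau\delta_{j-1}$. Then $a_j\ge f(\tau)^2$ and
$$
\tau\delta_ja_j=\tau\delta_{j-1}f(1/\delta_j)^2\ge\tfrac18f(\tau)^2 .
$$
By \eqref{layer}, $\mu\ge\delta_ja_j$ where $|y|\ge e\rho_j(x)$. Hence \eqref{normal} yields
\begin{equation}
\label{outer}
f(\tau)^2\int_{\{|y|\ge e\rho_j(x)\}}|\hat v|^2\lesssim\mathcal E(\tau).
\end{equation}
For the remaining region, fix $x$ and $r$, and let $R=e^2\rho_j(x)\le a_j^{-1/2}$. On the disc $\{|y|\le R\}$ the layers $\Phi_i$ with $i<j$ do not depend on $y$, by \eqref{layer}. For $i\ge j$,
$$
0\le\Phi_i(x,R)-\Phi_i(x,y)\le\delta_i\big(\log(R/|y|)+a_iR^2\big).
$$
By \eqref{geom} and $\tau\delta_j\le\frac18$, the function $\omega(y)=e^{2\tau(\Phi(x,R)-\Phi(x,y))}$ satisfies
$$
1\le\omega(y)\le2(R/|y|)^{1/2}\qquad\text{for }|y|\le R.
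$$
Put $h=\omega^{-1/2}\hat v$. On the disc, $|h|\le|\hat v|$ and $|\di_{\bar y}h|\le|Y_{n-1}\hat v|$. Let $\chi_R$ be a cut-off function supported in the disc, equal to $1$ for $|y|\le R/e$, with gradient $O(1/R)$. The Cauchy--Schwarz and Sobolev inequalities in the $y$-plane give
\begin{align*}
\int_{|y|\le R/e}|\hat v|^2&\le\no\omega_{L^2(|y|\le R)}\no{\chi_Rh}^2_{L^4}
\lesssim R^2\no{\nabla(\chi_Rh)}^2_{L^2}=4R^2\no{\di_{\bar y}(\chi_Rh)}^2_{L^2}\\
&\lesssim a_j^{-1}\int_{|y|\le R}|Y_{n-1}\hat v|^2+\int_{R/e\le|y|\le R}|\hat v|^2 .
\end{align*}
Integrate in $x$ and $r$, and use \eqref{outer}. This proves \eqref{claim}.

Finally, let $\xi'$ be dual to $(x,y)$. The definition of the $Y_i$ gives $\no{\nabla_{x,y}\hat v}\lesssim\sum_i\no{Y_i\hat v}+|\tau|\no{\hat v}$. Since $f(t)/t$ is nonincreasing,
$$
f\big((1+|\xi'|^2+\tau^2)^{1/2}\big)\lesssim f(\langle\tau\rangle)\big(1+|\xi'|/\langle\tau\rangle\big).
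$$
With \eqref{claim}, this gives $\no{f(\Lambda)v}^2\lesssim\int\mathcal E(\tau)d\tau$. So the $f$-estimate holds at $0$ in every degree.

\subsection*{The contact}
Let $Z$ be a $q$-dimensional linear subspace of $\{y=w=0\}$. On $Z$ we have $r=\sum_j\delta_jb_j(x)=:F(|x|)$. Here $b_j\le a_j|x|^2$; moreover $b_j=0$ for $|x|\le R_j:=(j/a_j)^{1/2}$ and $b_j>0$ for $|x|\ge2R_j$.

Put $d_j=L_j\delta_j$. Since $d_j^{-1}\log d_j^{-1}\ge\frac12\delta_j^{-1}$ and $L_j\le j\kappa_j$,
$$
R_j\,\tilde f(1/d_j)\gtrsim\frac{R_jf(1/\delta_j)}{\sqrt{L_j}}=\Big(\frac j{L_j}\Big)^{1/2}e^{-\kappa_j/2}\ge e^{-\kappa_j}.
$$
Also $1/d_j\ge e^j/j$. The numbers $\inf\{g(t)/\tilde f(t):t\ge e^j/j\}$ tend to infinity and do not depend on the choice of $(\kappa_j)$. Therefore, if $\kappa_j$ is constant or diverges slowly enough,
\begin{equation}
\label{blow}
R_j\,g(1/d_j)\to\infty .
\end{equation}

Suppose first that $\inf R_j>0$. Then $\{y=w=0\}$ lies in $b\Om$ near $0$, so the type along $Z$ is below every admissible function. As $g$ is unbounded, (i) fails for $g$, and so does (iii) by Lemma~\ref{variety}. This case occurs when $f=o(\sqrt{\log})$ and $\kappa_j$ diverges slowly enough, because
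$$
R_j^{-2}\le\kappa_je^{\kappa_j}\sup_{L\ge j}\frac{f(e^L)^2}L .
$$

Suppose now that $\inf R_j=0$. Then $F(\rho)>0$ for $\rho>0$. There is a subsequence along which $R_j\to0$ and $R_j\le R_i$ for all $i\le j$. For these $j$, by \eqref{geom},
$$
F(R_j)\le\sum_{i>j}\delta_ia_iR_j^2\le\delta_ja_jR_j^2=j\delta_j\le d_j/4 .
$$
By \eqref{blow}, $R_j\,g(1/F(R_j))\to\infty$, so (i) fails for $g$. Moreover, the translate of $Z\cap\B(0,R_j)$ by $-\frac12d_je_n$ lies in $\Om\cap S_{d_j}$. If Property $(g\text-P_q)$ held, Lemma~\ref{variety} would give $g(1/d_j)\lesssim1/R_j$, contrary to \eqref{blow}. This completes the proof of Theorem~\ref{sharp}.\qed

\end{document}
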